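\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Orb}{Orb}
\newcommand{\eps}{\varepsilon}
\newcommand{\via}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title[Short proofs for $\alpha$-limit sets]{Short proofs of the structure theorems
for $\alpha$-limit sets of graph maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fory\'s-Krawiec, Hant\'akov\'a and Oprocha proved that, for a mixing graph map, the
$\alpha$-limit sets of backward branches are exactly the $\omega$-limit sets, and that
each of them can be obtained from any starting point outside a finite set. We give a short
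self-contained proof. A small change in the argument shows, for every graph map, that
$\alpha$-limit sets are $\omega$-limit sets. We also prove their zero entropy theorem
without the classification of $\omega$-limit sets, recover their theorem on basic sets,
and show that the countable remainder in the latter cannot be removed.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $f$ be a continuous self-map of a compact metric space. The future of a point $y$ is
described by its \emph{$\omega$-limit set} $\omega(y)$, the set of subsequential limits of
$f^n(y)$ as $n\to\infty$. A point $x$ may have many pasts. Each of them is a
\emph{backward branch} of $x$, a sequence $\{x_j\}_{j\le0}$ with $x_0=x$ and
$f(x_{j-1})=x_j$. The subsequential limits of $x_j$ as $j\to-\infty$ form the
\emph{$\alpha$-limit set} of the branch. In this paper the term always refers to a single
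branch.

The $\omega$-limit sets of interval maps were characterized by Blokh, Bruckner, Humke and
Sm\'ital \cite{BBHS}, who also showed that they form a closed family in the Hausdorff
metric. Mai and Shao \cite{MS} extended the closedness to graphs. Balibrea et al.\
\cite{BDLO} proved that $\alpha$-limit sets of interval maps are $\omega$-limit sets.
Fory\'s-Krawiec, Hant\'akov\'a and Oprocha \cite{FHO} then studied continuous maps
$f\colon G\to G$ of graphs. Their central result is that for mixing $f$:
\begin{enumerate}
\item every accessible point, hence every point outside a finite set, has a backward branch
whose $\alpha$-limit set is any prescribed $\omega$-limit set;
\item every $\alpha$-limit set is an $\omega$-limit set.
\end{enumerate}
Our main purpose is to prove this simply (Theorem~\ref{thm:mix}). We carry an arc along a
trajectory and cut it back whenever it becomes too long. Done along a forward trajectory
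this gives (1), and done along a backward branch it gives (2). The proof in \cite{FHO} has
separate constructions for finite and infinite sets in (1), each with a sequence of
interdependent estimates on Bowen balls from \cite{HKO}. For (2) it constructs approximating
periodic orbits and applies the theorem of Mai and Shao. Here one construction does all
three jobs, its scales are chosen independently of one another, and no theorem about graph
maps is quoted.

The later sections, which Theorem~\ref{thm:mix} does not need, treat maps that are not
mixing. We prove the following.
\begin{enumerate}
\setcounter{enumi}{2}
\item Statement (2) holds for every graph map (Theorem~\ref{thm:all}).
\item If $f$ has zero topological entropy, then its $\alpha$-limit sets are exactly its
minimal sets, and the branches of a given point yield at most one infinite such set
(Theorems~\ref{thm:min} and~\ref{thm:one}).
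\item From all but countably many points of a basic set, every infinite $\omega$-limit set
inside it is obtained as an $\alpha$-limit set, after adding a countable set $R$ of
isolated points (Theorem~\ref{thm:basic}).
\end{enumerate}
Statements (4) and (5) are the other main results of \cite{FHO}. There (4) is derived from
Blokh's decomposition theorem, the structure of solenoidal and circumferential sets, and
the interval case \cite{BDLO}. Our proof starts from the definition of entropy. For (5) we
use Blokh's model of a basic set, as \cite{FHO} does. Example~\ref{ex} shows that $R$ cannot
always be taken empty, which answers \cite[Question~6.7]{FHO} negatively.

All references to \cite{FHO} are to the arXiv version, where (3) is left open
(Question~6.11). Jeli\'c and Oprocha \cite[Section~2]{JO} state (3) in a remark and attribute
it to \cite{FHO}. We have not seen the journal version of \cite{FHO}, so we claim no
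priority for the statement of (3).

Several ideas are borrowed. Following arcs inside a small neighborhood of a limit set goes
back to \cite{BBHS}. The use of three nearby limit points (Lemma~\ref{lem:three}), the
selection of arcs by compactness in Proposition~\ref{prop:back}, and the plan of the proof
of Theorem~\ref{thm:basic} come from \cite{FHO}. Lemma~\ref{lem:eta} is a variant of
\cite[Lemma~10.5]{HKO}. Section~\ref{sec:zero} uses the classical splitting of the orbit of
a non-wandering arc into finitely many connected sets (cf.\ \cite[Lemma~4.4]{FHO}) and two
versions of the horseshoe count (cf.\ \cite{LM}).

\section{Preliminaries}

A \emph{graph} $G$ is a compact metric space which is a finite union of arcs (\emph{edges})
meeting only at their endpoints (\emph{vertices}). We do not require it to be connected.
A \emph{graph map} is a continuous map $f\colon G\to G$. We write
$\Orb(A)=\bigcup_{n\ge0}f^n(A)$, denote the Hausdorff distance by $d_H$, and call $A$
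\emph{invariant} if $f(A)\subset A$. A \emph{free arc} is a subarc of an edge, and we use
interval notation inside it. Subcontinua of $G$ are arcwise connected and have finite
boundary. We need two more facts.
\begin{itemize}
\item[(G1)] A connected set which contains a point $v$ of a free arc $[a,b]$, but is not
contained in $[a,b]$, contains $[a,v]$ or $[v,b]$.
\item[(G2)] For every $\eps>0$ there are finitely many arcs such that each continuum of
diameter at least $\eps$ contains one of them.
\end{itemize}
For (G1), a missing point on each side of $v$ would disconnect the set. For (G2), subdivide
$G$ into free arcs of diameter less than $\eps/2$. An arc joining two points at distance at
least $\eps$ passes through two subdivision points, so it contains a whole piece.

An $\omega$-limit set or $\alpha$-limit set $L$ is nonempty, compact and invariant. The
distance to $L$ from the terms of the defining sequence tends to zero, and the sequence
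enters every open set meeting $L$ infinitely often. If one point occurs infinitely often in
a backward branch, then the branch lies in a periodic orbit. The next lemma is well known.

\begin{lem}\label{lem:clopen}
Let $L$ be an $\omega$-limit set or an $\alpha$-limit set. No nonempty closed invariant
set $M\subsetneq L$ is open in $L$. In particular, if $L$ is finite, it is a periodic orbit.
\end{lem}
\begin{proof}
Otherwise there are disjoint open sets $U\supset M$ and $V\supset L\setminus M$ with
$f(U)\cap V=\emptyset$. Apart from finitely many terms the sequence lies in $U\cup V$, and
it never steps from $U$ to $V$. So it cannot enter both sets infinitely often.
\end{proof}

Fix a nonempty compact set $L$. For nonempty compact sets $K,K'$ write $K\via{\eps}K'$ if
there is $n\ge1$ such that every point of $K'$ equals $f^n(z)$ for some $z\in K$ with
\[
d_H(\{f(z),\dots,f^n(z)\},L)\le\eps .
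\]

\begin{lem}\label{lem:chain}
Let $J_0,J_1,\dots$ be nonempty compact sets and let $\eps_k\to0$.
\begin{enumerate}
\item[(a)] If $J_{k+1}\via{\eps_k}J_k$ for all $k$, then every point of $J_0$ has a backward
branch with $\alpha$-limit set $L$.
\item[(b)] If $J_k\via{\eps_k}J_{k+1}$ for all $k$, then $L$ is an $\omega$-limit set.
\end{enumerate}
\end{lem}
\begin{proof}
A sequence made of consecutive finite blocks which converge to $L$ in $d_H$ has limit set
$L$. In (a) we get such a branch by pulling the point back to $J_1$, then to $J_2$, and so
on. In (b) fix the block length $n$ of each arrow. Pulling a point of $J_{k+1}$ back to
$J_0$ gives a point whose trajectory has its $i$th block within $\eps_i$ of $L$ in $d_H$
for $i=0,\dots,k$. The points with this property form nonempty compact sets which decrease
with $k$. Any $y$ in their intersection has $\omega(y)=L$.
\end{proof}

We produce arrows as follows. Let $x_m,\dots,x_n$ be a piece of a trajectory, $m<n$, and let
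$K$ be a continuum containing $x_m$. To \emph{push $K$ with tolerance $\eps$}, put $K_m=K$
and define $K_i\ni x_i$ for $m<i\le n$ by induction. If $f(K_{i-1})$ lies in the closed ball
$\bar B(x_i,\eps)$, put $K_i=f(K_{i-1})$. Otherwise make a \emph{cut}: let $K_i$ be an arc in
$f(K_{i-1})$ which starts at $x_i$ and stops on first reaching distance $\eps$ from $x_i$.
After a cut, $\diam K_i\ge\eps$. In both cases $K_i\subset f(K_{i-1})\cap\bar B(x_i,\eps)$,
and therefore
\begin{equation}\label{eq:push}
d_H(\{x_{m+1},\dots,x_n\},L)\le\eps\quad\text{implies}\quad K\via{2\eps}K_n .
\tag{P}
\end{equation}
The arrow remains valid if $K_n$ is replaced by a nonempty compact subset.

\begin{lem}\label{lem:three}
Let $L\subset G$ be infinite and let $\eta>0$. There are an open set $W$ meeting $L$ and two
arcs $H^-,H^+$ with interiors meeting $L$ such that every continuum of diameter at least
$\eta$ which meets $W$ contains $H^-$ or $H^+$.
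\end{lem}
\begin{proof}
Some free arc $[a,b]$ of diameter less than $\eta$ has three points of $L$ in $(a,b)$.
Separate them by points $a'<b'$, put $H^-=[a,a']$, $W=(a',b')$, $H^+=[b',b]$, and use (G1).
\end{proof}

\section{Mixing graph maps}\label{sec:mix}

In this section we prove statements (1) and (2). Recall that $f$ is \emph{mixing} if, for
any nonempty open sets $U,V$, the set $f^n(U)$ meets $V$ for all large $n$. The constructions
use only the following immediate consequence of mixing.
\begin{itemize}
\item[(E)] There is $c>0$ such that every nondegenerate continuum $K$ satisfies
$\diam f^n(K)\ge c$ for all large $n$.
\end{itemize}

\begin{lem}\label{lem:eta}
Assume {\rm(E)}. For every $\eps>0$ there is $\eta(\eps)>0$ with the following property. If
an arc $K$ is pushed with tolerance $\eps$ along $x_m,\dots,x_n$, and $n-m$ exceeds a number
depending only on $K$, then $\diam K_n\ge\eta(\eps)$.
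\end{lem}
\begin{proof}
Take the finitely many arcs $J$ given by (G2). By (E) no iterate of $J$ is a point, and
so there is $\eta\in(0,c]$ with $\diam f^i(J)\ge\eta$ for all these $J$ and all $i\ge0$.
If there is no cut, then $K_n=f^{n-m}(K)$ and (E) applies. If the last cut is at time $t$,
then $K_t$ contains one of the arcs $J$, and $K_n\supset f^{n-t}(J)$.
\end{proof}

Call a point \emph{reachable} if it lies in $\Orb(J)$ for every arc $J$. A point is
\emph{accessible} in the sense of \cite{FHO} if it lies in $\bigcup_{k\ge0}\Int f^k(U)$ for
every nondegenerate subcontinuum $U$. Thus accessible points are reachable.

\begin{prop}\label{prop:back}
Assume {\rm(E)} and let $y\in G$. Every reachable point has a backward branch with
$\alpha$-limit set $L=\omega(y)$.
\end{prop}
\begin{proof}
If $L$ is finite we may assume, by Lemma~\ref{lem:clopen}, that $y$ is periodic. Put
$y_i=f^i(y)$, $\eps_k=2^{-k}$ and $\eta_k=\eta(\eps_k)$. For each $k\ge0$ choose a set $W_k$
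and a finite nonempty family of arcs $\mathcal F_k$ such that
\begin{itemize}
\item the trajectory of $y$ enters $W_k$ and each member of $\mathcal F_k$ infinitely often;
\item each continuum of diameter at least $\eta_k$ meeting $W_k$ contains a member of
$\mathcal F_k$.
\end{itemize}
For infinite $L$ use Lemma~\ref{lem:three}. For periodic $y$ take $W_k=\{y\}$ and a
sufficiently short arc issuing from $y$ in each of the finitely many directions.

Let $K\in\mathcal F_{k+1}$. Choose $m$ with $y_m\in K$ and $\dist(y_i,L)\le\eps_k$ for all
$i\ge m$. Push $K$ with tolerance $\eps_k$ along $y_m,\dots,y_n$, where $y_n\in W_k$. If $n$
is large, then $d_H(\{y_{m+1},\dots,y_n\},L)\le\eps_k$ and $\diam K_n\ge\eta_k$. So $K_n$
contains some $\pi_k(K)\in\mathcal F_k$, and $K\via{2\eps_k}\pi_k(K)$ by \eqref{eq:push}.

An inverse limit of nonempty finite sets is nonempty, so there are arcs
$J_k\in\mathcal F_k$ with $\pi_k(J_{k+1})=J_k$ for all $k$. A reachable point can be pulled
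back to $J_0$, and Lemma~\ref{lem:chain}(a) continues the branch from there.
\end{proof}

\begin{thm}[{\cite[Theorems 3.6 and 3.8]{FHO}}]\label{thm:mix}
Let $f$ be a mixing graph map.
\begin{enumerate}
\item For every reachable point $x$, in particular for every accessible one, and for every
$y\in G$, some backward branch of $x$ has $\alpha$-limit set $\omega(y)$. All but finitely
many points are reachable.
\item Every $\alpha$-limit set is an $\omega$-limit set.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Proposition~\ref{prop:back} only the last sentence needs proof. Let $e$ be the total
number of edges and vertices. For an arc $J$ and large $N$, the set
$J\cup\bigcup_{n\ge N}f^n(J)$ is connected and dense, by mixing. By (G1) it omits at most one
inner point of each edge, so $\Orb(J)$ omits at most $e$ points. The orbits of finitely many
arcs therefore have an arc in common, and they all contain its orbit. Hence together they
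omit at most $e$ points, and so at most $e$ points are not reachable.

(2) Let $L$ be the $\alpha$-limit set of $\{x_j\}_{j\le0}$. By Lemma~\ref{lem:clopen} we may
assume that $L$ is infinite. Let $\eps>0$ and let $K$ be an arc whose interior meets $L$.
Take $W,H^\pm$ from Lemma~\ref{lem:three} for $\eta(\eps)$. Choose $n$ with $x_n\in W$ and
$\dist(x_j,L)\le\eps$ for all $j\le n$. Push $K$ with tolerance $\eps$ along
$x_m,\dots,x_n$, where $x_m\in K$. If $m$ is sufficiently negative, Lemma~\ref{lem:eta} and
\eqref{eq:push} give $K\via{2\eps}H^-$ or $K\via{2\eps}H^+$. The interior of the new arc
again meets $L$. Repeat this step with $\eps$ tending to $0$ and apply
Lemma~\ref{lem:chain}(b).
\end{proof}

\begin{rem}\label{rem:free}
The following freedom in Proposition~\ref{prop:back} will be used in Section~\ref{sec:pos}.
Let open sets $V_m\ni y_m$ and integers $T_m\ge0$ be given. When treating
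$K\in\mathcal F_{k+1}$ we may take $m\ge k$, push an arc in $K\cap V_m$ containing $y_m$
instead of $K$, and take $n\ge m+T_m$. The resulting branch $\{x_j\}_{j\le0}$ has this
property: for every $k$ there are $m\ge k$ and $j\le-k-T_m$ with $x_j\in V_m$.
\end{rem}

\section{Relation of $\alpha$-limit sets to $\omega$-limit sets}

We now remove the mixing assumption from Theorem~\ref{thm:mix}(2). The expansion given by
Lemma~\ref{lem:eta} is replaced by the fact that the branch moves away from its limit set.
With a branch $\{x_j\}_{j\le0}$ fixed, call a set \emph{visited} if it contains $x_j$ for
infinitely many $j$. The image of a visited set is visited.

\begin{thm}\label{thm:all}
For every graph map, the $\alpha$-limit set $L$ of any backward branch $\{x_j\}_{j\le0}$ is
an $\omega$-limit set.
\end{thm}
\begin{proof}
As before we may assume that $L$ is infinite. Suppose first that all $x_j$ lie in $L$. For
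$V$ nonempty and open in $L$, and $N\ge0$, the set $L\cap\bigcup_{n\ge N}f^{-n}(V)$ is open
in $L$. It contains all sufficiently early terms, so it is dense in $L$. Let $V$ run through
a countable base. Baire's theorem gives a point $y$ in all these sets, and $\omega(y)=L$.

Otherwise discard finitely many terms so that $x_0\notin L$. By invariance no term lies in
$L$. By Lemma~\ref{lem:chain}(b) it suffices to find, for each visited continuum $K$ and each
positive $\eps<\frac12\dist(x_0,L)$, a visited continuum $K'$ with $K\via{2\eps}K'$.

Subdivide $G$ into free arcs of diameter less than $\eps$. In each of them mark the leftmost
and the rightmost point of the branch, whenever such a point exists. Choose $s\le0$ so that
$S=\{x_s,\dots,x_0\}$ contains all marked points. Call a continuum \emph{anchored} if it is
visited or meets $S$. A continuum of diameter at least $\eps$ containing a term $x_i$ is
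anchored. Indeed, by (G1) it contains the part of a piece between $x_i$ and one end, and if
this part holds only finitely many terms, the outermost one is marked.

Put $\eta=\frac12\dist(S,L)>0$ and take $W,H^\pm$ from Lemma~\ref{lem:three}. Choose $n$ with
$x_n\in W$ and $\dist(x_j,L)\le\min\{\eps,\eta\}$ for all $j\le n$. Then choose $m<n$ with
$x_m\in K$ and $d_H(\{x_{m+1},\dots,x_n\},L)\le\eps$. Push $K$ with tolerance $\eps$ along
$x_m,\dots,x_n$, so that $K\via{2\eps}K_n$.

By induction every $K_i$ is anchored. This is known for $i=m$ and after a cut, so let
$K_i=f(K_{i-1})$. If $K_{i-1}$ is visited, so is $K_i$. If not, then $i-1>m$, so $K_{i-1}$
lies within $2\eps$ of $L$ and misses $x_0$. It therefore meets $S\setminus\{x_0\}$, and
$K_i$ meets $S$.

Thus $K_n$ is visited or meets $S$. In the second case
$\diam K_n\ge\dist(x_n,S)\ge\eta$, so $K_n$ contains $H^-$ or $H^+$ and is visited as well.
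Take $K'=K_n$.
\end{proof}

\section{Zero entropy graph maps}\label{sec:zero}

Here we prove statement (4). By the definition of topological entropy, $h(f)>0$ as soon as
there are $\delta>0$ and $T\ge1$ such that for every $k$ there are $2^k$ trajectories, any two
of which are at least $\delta$ apart at some time between $0$ and $kT$.

Write $C\rightsquigarrow C'$ if every compact subset of $C'$ lies in
$f(K)\cup\dots\cup f^N(K)$ for some compact $K\subset C$ and some $N$. This relation is
transitive, and it persists when $C$ is enlarged or $C'$ is made smaller.

\begin{lem}\label{lem:ent}
Let $J$ be a nonempty compact set which misses the orbit of a point $p$. Suppose that every
neighborhood of $p$ contains a set $P$ with $J\rightsquigarrow P\rightsquigarrow J$. Then
$h(f)>0$.
\end{lem}
\begin{proof}
By transitivity $J\subset\bigcup_{n=1}^Nf^n(J)$ for some $N$. Choose $P$ so close to $p$ that
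$Z=\bigcup_{n=0}^Nf^n(P)$ is at a distance $\delta>0$ from $J$. There are a compact set
$K\subset P$ and $T\ge N$ with $J\subset\bigcup_{n=1}^Tf^n(K)$ and
$K\subset\bigcup_{n=1}^Tf^n(J)$. Put $Y=\bigcup_{n=0}^{2T}f^n(J)$. Then $Y\subset f(Y)$.

From any point of $Y$ we can go back, within $Y$ and in at most $2T$ steps, to a point of
$J$. From there we can continue backwards in $Y$ in two ways. The first returns to $J$ at
least once in every $N$ steps. The second reaches $K$ after $t\le T$ steps and then goes on
arbitrarily. Since $Z\cap J=\emptyset$ we have $t>N$, so on its way to $K$ the second has
$N+1$ consecutive terms in $Z$. At one of these times the first is in $J$. Hence each point
of $Y$ has two backward paths of $3T$ steps in $Y$ which are at least $\delta$ apart at some
time. Repeating this $k$ times gives $2^k$ pairwise separated paths of $3Tk$ steps.
\end{proof}

\begin{thm}[{\cite[Theorem 5.2]{FHO}}]\label{thm:min}
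If $h(f)=0$, then the $\alpha$-limit sets of $f$ are exactly its minimal sets.
\end{thm}
\begin{proof}
A minimal set is mapped onto itself, so it contains a backward branch, and by minimality it
is the $\alpha$-limit set of that branch. Conversely, suppose that the $\alpha$-limit set $L$
of $\{x_j\}_{j\le0}$ contains a nonempty closed invariant set $M\ne L$. We show that $h(f)>0$.

By Lemma~\ref{lem:clopen} there is a free arc $[p,p']$ in which points of $L\setminus M$
accumulate at $p\in M$. Let $\mathcal P$ be the family of intervals $(p,t)$ with $p<t\le p'$.
All of them are visited. Fix $q\in L\setminus M$. Since $L$ is not a periodic orbit, no point
occurs infinitely often in the branch. So there are terms $u_1<u_2<\cdots$ converging to $q$
in a free arc $[u_1,q]$ disjoint from $M$. We claim that every visited interval $C$ in an
edge satisfies:
\begin{enumerate}
\item[(i)] $C\rightsquigarrow P$ for some $P\in\mathcal P$;
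\item[(ii)] for each $j$, either $C\rightsquigarrow[u_1,u_j]$ or $C\rightsquigarrow[u_j,q]$.
\end{enumerate}
Take $x_m,x_{m+r}\in C$ with $r\ge1$, and write $C$ as an increasing union of arcs $C_k$
containing both points. For $1\le i\le r$ put
\[
E_{i,k}=\bigcup_{l=0}^kf^{i+lr}(C_k),\qquad E_i=\bigcup_kE_{i,k}.
\]
As $f^r(C_k)$ meets $C_k$, the sets $E_{i,k}$ are continua. They increase with $k$, and
$C\rightsquigarrow E_{i,k}$. Since $C$ is visited, $E_1,\dots,E_r$ cover the whole branch, so
the closure of one of them meets $M$. But $f$ maps each $E_i$ into the next one, cyclically,
so all the closures meet $M$.

Consequently some $E_{i,k}$ contains $u_j$ and is not contained in $[u_1,q]$, and (G1) gives
(ii). For (i), some $E_i$ contains terms $v_1>v_2>\cdots$ converging to $p$ in $(p,p')$.
Given two of the arcs $[v_{j+1},v_j]$, some $E_{i,k}$ contains all their endpoints, and by
(G1) it cannot omit a point of each. So all these arcs, with at most one exception, lie in
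some $E_{i,k}$. Hence $C\rightsquigarrow(p,v_j)$ for large $j$, and the claim is proved.

There is a visited interval $Q$ with $P\rightsquigarrow Q$ for all $P\in\mathcal P$. Indeed,
if $P\rightsquigarrow[u_1,u_j]$ for all $P$ and $j$, take $Q=(u_1,q)$. If this fails for some
$P$ and $j$, it fails for all smaller $P$ with the same $j$, and by (ii) we can take
$Q=[u_j,q]$.

By (i), $Q\rightsquigarrow P_0$ for some $P_0\in\mathcal P$. Choose an arc
$J\subset P_0\setminus M$ whose interior meets $L$. Applying (i) to $J$, we get
$J\rightsquigarrow P\rightsquigarrow Q\rightsquigarrow J$ for all small $P\in\mathcal P$.
Now Lemma~\ref{lem:ent} gives $h(f)>0$.
\end{proof}

\begin{thm}[{\cite[Corollary 5.4]{FHO}}]\label{thm:one}
If $h(f)=0$, then the backward branches of a point $x$ have at most one infinite
$\alpha$-limit set.
\end{thm}
\begin{proof}
Suppose there are two. Being infinite minimal sets, they are perfect, contain no periodic
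points, and lie at a distance $2\delta>0$ from each other. For one of them, say $L$, the set
of times $n$ with $\dist(f^n(x),L)\ge\delta$ has upper density at least $1/2$.

Subdivide $G$ into free arcs of diameter less than $\delta$. For each piece $I=[a,b]$ with
$L\cap(a,b)\ne\emptyset$, let $a_I$ and $b_I$ be the infimum and the supremum of this
intersection. Let $F\subset L$ consist of these points and the subdivision points in $L$.
Each point of $F$ has an open neighborhood disjoint from its first $2|F|$ images. Let $V$ be
the union of these neighborhoods. Every trajectory lies in $V$ for a set of times of upper
density less than $1/2$.

Since $L$ is perfect, it accumulates at both ends of $(a_I,b_I)$ from inside, while
$(L\cap I)\setminus V$ is a compact subset of $(a_I,b_I)$. So we can choose four disjoint arcs
in $(a_I,b_I)$, with interiors meeting $L$, two on each side of $(L\cap I)\setminus V$. Let
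$\mathcal F$ be the family of all these arcs, over all $I$.

Let $K\in\mathcal F$ and $z\in K\cap L$. A branch of $x$ enters $K$, so $x\in f^m(K)$ for
some $m\ge1$. Comparing densities, we find $n$ with $\dist(f^n(x),L)\ge\delta$ and
$f^{m+n}(z)\notin V$. Then $f^{m+n}(K)$ has diameter at least $\delta$ and meets
$L\setminus V$, so by (G1) it contains two members of $\mathcal F$.

Thus each member of a finite family of disjoint arcs has an iterate containing two members.
Let $T$ bound the exponents. Choosing between the two members $k$ times in succession gives
$2^k$ trajectories, any two of which lie in different members at some time not exceeding
$kT$. Hence $h(f)>0$, a contradiction.
\end{proof}

\section{Positive entropy graph maps}\label{sec:pos}

Finally we deduce statement (5) from Proposition~\ref{prop:back}. A \emph{cycle of graphs} is
a union $X$ of finitely many disjoint nondegenerate continua which $f$ maps cyclically onto
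one another. Let $D$ be the set of points of $X$ all of whose neighborhoods in $X$ have
orbits dense in $X$. If $D$ is infinite and $X$ contains a periodic point, $D$ is called a
\emph{basic set}.

We quote Blokh's model \cite[Theorem~2]{B}, restated in \cite[Section~2]{RS}. The model map
is transitive and has a periodic point, and part (b) below is the standard decomposition of
such a map (see \cite[Section~2.3]{HKO}).

\begin{thm}[Blokh]\label{thm:model}
For a basic set $D\subset X$ there are a graph map $g\colon Y\to Y$ and a continuous
surjection $\phi\colon X\to Y$ with $\phi\circ f=g\circ\phi$ on $X$ such that
\begin{enumerate}
\item[(a)] each fiber of $\phi$ is connected and meets $D$ exactly in its boundary in $X$;
\item[(b)] $Y$ is a union of nondegenerate continua $Y_0,\dots,Y_{r-1}$ which $g$ maps
cyclically onto one another, and each $g^r|_{Y_i}$ is mixing.
\end{enumerate}
\end{thm}

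\begin{thm}[{\cite[Corollary 6.6]{FHO}}]\label{thm:basic}
Let $D$ be a basic set. For all but countably many $x\in D$, and for every infinite
$L=\omega(y)\subset D$, some backward branch of $x$ has an $\alpha$-limit set $A\supset L$
such that $R=A\setminus L$ is an at most countable set of isolated points of $A$. Every point
of $R$ lies in a nondegenerate fiber of $\phi$.
\end{thm}
\begin{proof}
If $K$ is an arc in $Y_i$, then $g^{nr}(K)\to Y_i$ in $d_H$ by mixing, and hence
$g^{nr+l}(K)\to g^l(Y_i)$ for each $l$. So $g$ satisfies (E), and the orbit of any arc
contains an arc in each $Y_i$. By Theorem~\ref{thm:mix}(1) for the maps $g^r|_{Y_i}$, all but
finitely many points of $Y$ are reachable. Each fiber meets $D$ in a finite set, and by (G2)
only finitely many fibers have diameter above any given positive number. So for all but
countably many $x\in D$ the fiber through $x$ is $\{x\}$ and $\phi(x)$ is reachable. Fix
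such an $x$.

Since $L$ is infinite it meets $\Int X$, and we may assume $y\in X$. Put $y_m=f^m(y)$ and
$w_m=\phi(y_m)$. The set $\omega_g(w_0)=\phi(L)$ is infinite, so the $w_m$ are distinct and
\[
\delta_m:=2^{-m}+\sup_{n\ge m}\diam\phi^{-1}(w_n)\longrightarrow0 .
\]
Choose $T_m$ so that $\{y_m,\dots,y_{m+T_m}\}\to L$ in $d_H$. The inequalities
\[
d(f^i(z),y_{m+i})<\delta_m\qquad(0\le i\le T_m)
\]
hold for $z\in\phi^{-1}(w_m)$. By compactness they hold for $z\in\phi^{-1}(V_m)$, for some
open $V_m\ni w_m$. Apply Proposition~\ref{prop:back} and Remark~\ref{rem:free} to $g$ with
these data, obtaining a branch $\{v_j\}_{j\le0}$ of $\phi(x)$ with $\alpha$-limit set
$\phi(L)$. An inverse limit of nonempty compact sets is nonempty, so $f$ has a branch with
$x_j\in\phi^{-1}(v_j)$ for all $j$. Then $x_0=x$. Let $A$ be its $\alpha$-limit set.

For $j$ and $m$ as in Remark~\ref{rem:free}, the blocks $x_j,\dots,x_{j+T_m}$ converge to $L$
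as $k\to\infty$, so $L\subset A$. Also $\phi(A)=\phi(L)$, so every fiber which meets $A$ meets
$L$. This gives the last assertion. No point occurs infinitely often in $\{v_j\}_{j\le0}$,
so $A$ meets each fiber only in its finite boundary. A non-isolated point of $A$ is
therefore a limit of points of $A$ in distinct fibers. These fibers meet $L$ and their
diameters tend to zero, so the point lies in $L$. Thus $R$ consists of isolated points of
$A$, of which there are at most countably many.
\end{proof}

The set $R$ can be forced to be nonempty, whatever the starting point.

\begin{exmp}\label{ex}
We construct an interval map with an infinite $\omega$-limit set which lies in a basic set
and is not an $\alpha$-limit set. We use two known facts. First, some zero entropy map $f_0$
of $[0,1]$ has an infinite non-minimal $\omega$-limit set $L=\omega_{f_0}(y)$ \cite{BS}.
Second, any infinite $\omega$-limit set of a zero entropy interval map lies in a set
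$Q=\bigcap_kM_k$, where $M_1\supset M_2\supset\cdots$ and $M_k$ is a cycle of $2^k$ disjoint
closed intervals (see \cite[Chapter~5]{R}).

The map $f_0$ permutes the components of $Q$ as the dyadic odometer does. If all of them were
points, $Q$ would be minimal, and so would $L$. Let $I$ be a nondegenerate component. Every
trajectory of $f_0$ has at most one term in $I$, so we may assume that the trajectory of $y$
avoids $I$. Change $f_0$ on a closed interval $I'\subset\Int I$ to get a continuous map $f$
with $f(I')=[0,1]$. Then $L=\omega_f(y)$ and $L\cap I'=\emptyset$.

Let $U$ be an interval whose interior meets $L$. It meets $f_0^r(U)$ for some $r\ge1$, so
$\Orb_{f_0}(U)$ has at most $r$ components. Their closures cover $L$. If $2^k>2r$, one of the
closures meets three intervals of $M_k$, and that component contains the middle one. Hence
$\Orb_{f_0}(U)\supset M_k\supset I$. A piece of an $f_0$-trajectory ending in $I$ has no
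earlier term in $I$, so it is a piece of an $f$-trajectory. Therefore
$\Orb_f(U)\supset f(I)=[0,1]$, and $L$ lies in a basic set of $f$ with $X=[0,1]$.

A backward branch of $f$ with $\alpha$-limit set $L$ would avoid $I'$ after finitely many
terms are discarded. It would then be a branch of $f_0$ with a non-minimal $\alpha$-limit
set, contrary to Theorem~\ref{thm:min}.
\end{exmp}

\end{document}
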